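\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak M^+}
\newcommand{\Mf}{\mathfrak M^+_{\rm fin}}
\newcommand{\E}{\mathcal E^+}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\large\textbf{Necessary and sufficient conditions for balayage\\ of Radon measures on locally compact spaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
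\end{center}

\vspace{12pt}

{\footnotesize\textbf{Abstract.} We study inner balayage of a positive Radon measure $\omega$ to an arbitrary subset $A$ of a locally compact space, for a perfect kernel satisfying the domination principle. Both $\omega$ and the swept measure may have infinite mass and infinite energy. Provided that point masses have nearly everywhere finite potentials, we prove that the balayage exists and is unique for all $A$ and all $\omega$ with nearly everywhere finite potential if and only if the kernel satisfies the lower envelope and uniqueness principles. With no extra condition on the kernel, we also determine the pairs $(\omega,A)$ whose balayage has finite energy, and extend to all of them the characterizations obtained by Zorii for bounded $\omega$ with potential bounded and continuous on $A$. Examples show that existence and uniqueness may each fail, even for a point mass and under Frostman's maximum principle.

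\smallskip
\noindent 2020 Mathematics Subject Classification: Primary 31C15.

\noindent Key words: perfect kernels; domination, lower envelope, and uniqueness principles; inner and outer balayage.\par}

\section{Introduction and general conventions}

Let $X$ be a locally compact Hausdorff space, and let $\kappa:X\times X\to[0,\infty]$ be a symmetric, lower semicontinuous (l.s.c.) kernel which is perfect and satisfies the domination principle. We ask when a positive Radon measure $\omega$ can be swept to a set $A\subset X$ in the inner sense of Cartan \cite{Ca}, and when the result is unique.

Zorii \cite[Theorem~2.5]{Z} constructed and characterized the inner balayage $\omega^A$, for arbitrary $A$, under three more hypotheses:
\begin{itemize}
\item[(a)] $\kappa$ satisfies Ugaheri's maximum principle;
\item[(b)] $\omega(X)<\infty$;
\item[(c)] the potential $U^\omega$ is bounded on $A$ and continuous on its compact subsets.
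\end{itemize}
These force $\omega^A$ to have finite energy. We remove all three and allow swept measures of infinite energy.

Our main result, Theorem~\ref{th-main}, gives a {\it necessary and sufficient} condition on $\kappa$ for every $\omega$ with nearly everywhere finite potential to have exactly one inner balayage to every set. It applies whenever point masses have such potentials, and hence to all the kernels of \cite{Z}. For this class it answers \cite[Problem~7.1]{Z2}, which asks what must be assumed of $X$ and $\kappa$ in order to sweep measures of infinite energy. The condition holds, in particular, if potentials are dense in $C_0(X)$ (Theorem~\ref{th-dense}). No condition is needed for existence if $\omega$ does not charge sets of capacity zero (Theorem~\ref{th-ex}). We also find exactly when the swept measure has finite energy (Theorem~\ref{th-fin}), which contains Theorems~2.5 and~2.7 of \cite{Z}. Finally, Example~\ref{ex1} shows that (a) and (b) alone do not imply existence.

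For general kernels, inner balayage of measures of finite energy is due to Zorii \cite{Z1,Z2}. Measures of infinite energy were treated in \cite{Z3,Z4,Z} under hypotheses of the type (a)--(c). Earlier, Fuglede \cite{F2} obtained outer balayage when $U^\omega$ is quasicontinuous and $1_AU^\omega$ has finite upper capacity. In all these results the swept measure has finite energy. That restriction is absent for particular kernels, namely the Newtonian \cite{Ca}, Riesz \cite{Z0}, and $\alpha$-Green \cite{Z6} ones. It is also absent for balayage spaces \cite{BH}, where stability under minima and separation of points are part of the structure. For older work on function kernels, see Kishi \cite{K1,K2} on the unicity and lower envelope principles, and Ogawa \cite{Og} on sweeping to general sets.

Our existence proof is modelled on two ideas from other settings. One is the Riesz decomposition of excessive measures of a right Markov process, with its consequence that an excessive measure majorized by a potential is a potential. See Getoor and Glover \cite{GG}, and also Steffens \cite{St}, who studies nonbranch points and characterizes the resolvents of right processes through their excessive measures. The other is the notion of a subtractible element of an $H$-cone \cite{BBC}. No results of those theories are used here, and our existence theorem needs no resolvent, reference measure, or countable base.

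\subsection{General conventions}
We mostly keep the notation of \cite{Z}. Thus $C_0(X)$ is the space of continuous functions of compact support, $\M$ is the cone of positive Radon measures with the vague topology, and $\eps_x$ is the unit mass at $x$. For $\mu,\nu\in\M$,
\[U^\mu(x):=\int\kappa(x,y)\,d\mu(y),\qquad I(\mu,\nu):=\int U^\mu\,d\nu=\int U^\nu\,d\mu.\]
The function $U^\mu$ is l.s.c. The following two assumptions are in force throughout.
\begin{itemize}
\item {\it $\kappa$ is perfect} \cite{F1}. That is, $\kappa$ is strictly positive definite, so that the signed measures of finite energy form a pre-Hilbert space $\mathcal E$ with inner product $I$ and norm $\|\cdot\|$; the cone $\E:=\mathcal E\cap\M$ is complete in this norm; and strong (norm) convergence in $\E$ implies vague convergence.
\item {\it $\kappa$ satisfies the domination principle}, in the form used in \cite{Z}: if $\mu\in\E$, $\nu\in\M$, and $U^\mu\le U^\nu$ $\mu$-a.e., then $U^\mu\le U^\nu$ on $X$.
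\end{itemize}
{\it Ugaheri's principle} with constant $h\ge1$ is assumed only where stated. It says that if $\mu\in\E$ and $U^\mu\le1$ $\mu$-a.e., then $U^\mu\le h$ on $X$. For $h=1$ it is {\it Frostman's principle}.

We view each $\mu\in\M$ as a Borel measure that is inner regular with respect to compact sets; in other words, we use the essential integral of \cite{B}. This does not alter integrals of positive l.s.c.\ functions. Nor does it alter the above principles, as is seen by applying them to the traces $\mu|_K$ on compact sets. We use the following standard facts \cite[Chapters~III--V]{B}.
\begin{itemize}
\item[(M1)] Integration commutes with suprema of increasing nets of positive l.s.c.\ functions. If $f\ge0$ is l.s.c., then $\mu\mapsto\int f\,d\mu$ is vaguely l.s.c.\ on $\M$. Vaguely bounded sets are vaguely relatively compact.
\item[(M2)] An increasing, vaguely bounded net $(\mu_i)\subset\M$ has a supremum $\mu\in\M$, and $\int f\,d\mu_i\to\int f\,d\mu$ for every Borel $f\ge0$. The same holds for a decreasing net and its infimum if $f$ is integrable for some $\mu_i$.
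\end{itemize}

Let $\E(A)$ be the set of $\mu\in\E$ concentrated on $A$, and $\mathcal E'(A)$ its strong closure. A set $N$ has inner capacity zero exactly when $\E(K)=\{0\}$ for all compact $K\subset N$ \cite[Lemma~2.3.1]{F1}. {\it Nearly everywhere} (n.e.) means outside such a set; if no set is named, we mean n.e.\ on $X$. A Borel set of inner capacity zero is called {\it polar}. A measure vanishing on all polar sets is called {\it $c$-absolutely continuous}; every $\mu\in\E$ is such. We write $K\uparrow A$ for limits along the compact subsets of $A$, ordered by inclusion. For a Borel function $v\ge0$, put
\begin{gather*}
\E_v:=\Bigl\{\lambda\in\E:\ \int v\,d\lambda<\infty\Bigr\},\\
\PP:=\{U^\lambda:\ \lambda\in\E\},\qquad\Mf:=\{\omega\in\M:\ U^\omega<\infty\text{ n.e.}\}.
\end{gather*}

\section{Inner and outer balayage}

\subsection{Inner balayage}
By \cite[Theorem~4.3]{Z1}, for $\lambda\in\E$ and $A\subset X$ there is exactly one $\lambda^A\in\mathcal E'(A)$ with $U^{\lambda^A}=U^\lambda$ n.e.\ on $A$. Consequently $\lambda\mapsto\lambda^A$ is additive, it fixes each element of $\mathcal E'(A)$, and $\lambda^A$ depends only on the values of $U^\lambda$ n.e.\ on $A$.

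\begin{definition}\label{def}
A measure $\nu\in\M$ is an {\it inner balayage} of $\omega\in\M$ to $A$ if
\begin{equation}\label{sym}
I(\nu,\lambda)=I(\omega,\lambda^A)\quad\text{for all $\lambda\in\E$}.
\end{equation}
\end{definition}

This is \cite[Definition~2.1]{Z} without the requirement $\nu\in\mathcal E'(A)$. Set
\begin{align}
R^A_\omega&:=\sup\,\{U^\mu:\ \mu\in\E(A),\ U^\mu\le U^\omega\text{ on }X\},\label{R}\\
\Gamma_{A,\omega}&:=\{\mu\in\M:\ U^\mu\ge U^\omega\text{ n.e.\ on }A\}.\notag
\end{align}

\begin{proposition}\label{pr}
For any $\omega,\nu\in\M$ and $A\subset X$, the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\nu$ is an inner balayage of $\omega$ to $A$;
\item[\rm(2)] $U^\nu=R^A_\omega$ n.e.;
\item[\rm(3)] $U^\nu=U^\omega$ n.e.\ on $A$, and $I(\nu,\lambda)=I(\nu,\lambda^A)$ for all $\lambda\in\E$.
\end{itemize}
Such a $\nu$ belongs to $\Gamma_{A,\omega}$, and $U^\nu\le U^\mu$ n.e.\ for every $\mu\in\Gamma_{A,\omega}$.
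\end{proposition}

\subsection{On swept measures of finite energy}
Define
\[c(A,\omega):=\sup\,\{I(\omega,\mu):\ \mu\in\E(A),\ \|\mu\|\le1\}.\]

\begin{theorem}\label{th-fin}
For any $\omega\in\M$ and $A\subset X$, the following are equivalent:
\begin{itemize}
\item[$(\alpha)$] $\omega$ has an inner balayage to $A$ of finite energy;
\item[$(\beta)$] $\Gamma_{A,\omega}\cap\E\ne\varnothing$;
\item[$(\gamma)$] $c(A,\omega)<\infty$;
\item[$(\delta)$] $\int R^A_\omega\,d\omega<\infty$.
\end{itemize}
If they hold, there is only one inner balayage $\omega^A$ of finite energy. It satisfies
\[U^{\omega^A}=R^A_\omega\ \text{ on }X,\qquad\|\omega^A\|^2=c(A,\omega)^2=\int R^A_\omega\,d\omega,\]
and each of the following properties determines it within $\E$.
\begin{itemize}
\item[\rm(i)] $\omega^A\in\mathcal E'(A)$ and $U^{\omega^A}=U^\omega$ n.e.\ on $A$.
\item[\rm(ii)] As $K\uparrow A$, $\omega^K\to\omega^A$ strongly and vaguely, and $U^{\omega^K}\uparrow U^{\omega^A}$ on $X$.
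\item[\rm(iii)] $\omega^A\in\Gamma_{A,\omega}$, and $U^{\omega^A}\le U^\mu$ on $X$ for all $\mu\in\Gamma_{A,\omega}$.
\item[\rm(iv)] $\omega^A$ minimizes $\|\mu\|$ over $\Gamma_{A,\omega}\cap\E$.
\item[\rm(v)] $\omega^A$ minimizes the Gauss functional $\|\mu\|^2-2I(\omega,\mu)$ over $\mathcal E'(A)$.
\end{itemize}
\end{theorem}

The number $c(A,\omega)$ is Fuglede's lower capacity of $1_AU^\omega$. The equivalence of $(\beta)$ and $(\gamma)$ and the solvability of the problem in (iv) are essentially contained in his duality theory \cite[Section~3]{F2}.

\begin{corollary}\label{cor}
Let Ugaheri's principle hold, and let $U^\omega\le M$ on $A$, where $0<M<\infty$. Then $\omega$ has exactly one $c$-absolutely continuous inner balayage to $A$. If also $H:=h\omega(X)<\infty$, then Theorem~{\rm\ref{th-fin}} applies, $\|\omega^A\|^2\le MH$, and $\omega^A$ lies in the strong closure of $\{\mu\in\E(A):\mu(X)\le H\}$.
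\end{corollary}

Thus the continuity in (c) can be deleted from \cite[Theorem~2.5]{Z}. The variational characterization \cite[Theorem~2.7]{Z} holds in the same generality. It was proved there for $\kappa$ continuous off the diagonal and vanishing at infinity, and for $\omega$ of compact support disjoint from $\overline A$.

\subsection{On existence and uniqueness in the general case}
For $\lambda,\mu\in\E$ there is a unique $\lambda\curlywedge\mu\in\E$ such that
\begin{equation}\label{min}
U^{\lambda\curlywedge\mu}\le\min(U^\lambda,U^\mu)\quad\text{on $X$, with equality n.e.}
\end{equation}
(see Lemma~\ref{l-R}). The exceptional set in (\ref{min}) turns out to govern existence.

\begin{definition}
A measure $\omega\in\M$ is {\it nonbranching} if, for each pair $\lambda,\mu\in\E$, equality holds in (\ref{min}) $\omega$-a.e.
\end{definition}

\begin{theorem}\label{th-ex}
Every nonbranching $\omega\in\Mf$ has an inner balayage to every $A\subset X$ of the form
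\[\omega'+\sigma,\quad\text{where $0\le\omega'\le\omega$ and $\sigma\in\M$ is $c$-absolutely continuous.}\]
Under Ugaheri's principle, its total mass is at most $h\omega(X)$. Every $c$-absolutely continuous $\omega\in\Mf$ is nonbranching, and has exactly one $c$-absolutely continuous inner balayage to $A$.
\end{theorem}

\begin{definition}[cf.\ \cite{K1,K2}]
The kernel satisfies the {\it lower envelope principle} if the pointwise minimum of two functions of $\PP$ is in $\PP$, that is, if equality holds in (\ref{min}) on all of $X$. It satisfies the {\it uniqueness principle} if two measures in $\Mf$ whose potentials agree n.e.\ are equal. It is {\it nondegenerate} if no $\kappa(\cdot,x)$ vanishes n.e., and $\kappa(\cdot,x)$ does not agree n.e.\ with a multiple of $\kappa(\cdot,y)$ when $x\ne y$.
\end{definition}

\begin{theorem}\label{th-main}
Suppose that $\eps_x\in\Mf$ for all $x\in X$. Then {\rm(I)} and {\rm(II)} are equivalent.
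\begin{itemize}
\item[\rm(I)] Every $\omega\in\Mf$ has exactly one inner balayage $\omega^A$ to every $A\subset X$.
\item[\rm(II)] $\kappa$ satisfies the lower envelope and uniqueness principles.
\end{itemize}
If $X$ is second-countable, they are also equivalent to:
\begin{itemize}
\item[\rm(III)] $\kappa$ satisfies the lower envelope principle and is nondegenerate.
\end{itemize}
\end{theorem}

\begin{remark}
Under Ugaheri's principle every bounded measure is in $\Mf$ (Lemma~\ref{l-mass}), so the hypothesis on $\eps_x$ is then automatic. The restriction to $\omega\in\Mf$ is needed already for the Newtonian kernel, since any two measures with identically infinite potentials are inner balayages of each other to $X$.
\end{remark}

Even under (I), $\omega^A$ need not be the vague limit of the $\omega^K$ (Example~\ref{ex2}). It is so under the density condition (h) of \cite[Section~5]{Z}. Let $\mathcal D$ consist of all $\varphi\in C_0(X)$ of the form $p-q$ with everywhere finite $p,q\in\PP$.

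\begin{theorem}\label{th-dense}
Let $\mathcal D$ be dense in $C_0(X)$ in the inductive limit topology. Then $\eps_x\in\Mf$ for all $x$, and {\rm(I)} holds. For all $\omega\in\Mf$ and $A\subset X$,
\[U^{\omega^A}=R^A_\omega=\min_{\mu\in\Gamma_{A,\omega}}U^\mu\quad\text{everywhere on $X$}.\]
Moreover, $\omega^K\to\omega^A$ vaguely and $U^{\omega^K}\uparrow U^{\omega^A}$ on $X$ as $K\uparrow A$.
\end{theorem}

\subsection{Outer balayage}
Let $X$ be $\sigma$-compact and perfectly normal, and let $A$ be Borel. An outer balayage of $\omega$ is defined by (\ref{sym}) with the outer swept measure $\lambda^{*A}$ in place of $\lambda^A$. In this setting $\lambda^{*A}=\lambda^A$ for $\lambda\in\E$ \cite[Theorem~9.4]{Z1}, and Borel sets are capacitable \cite[Theorem~4.5]{F1}. Hence outer and inner balayages of $\omega$ to $A$ are the same measures, and the exceptional sets above have outer capacity zero. The proof that (I) implies (II) uses only Borel sets. So on such spaces Theorem~\ref{th-main} holds for outer balayage to Borel sets as well.

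\section{Proofs of Proposition~\ref{pr} and Theorem~\ref{th-fin}}

\subsection{Preliminaries}
The first four lemmas are standard.

\begin{lemma}\label{l-test}
Let $f,g,v:X\to[0,\infty]$ be Borel, with $v$ finite n.e. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $f\le g$ n.e.\ on $A$;
\item[\rm(2)] $f\le g$ $\lambda$-a.e.\ for all $\lambda\in\E(A)$;
\item[\rm(3)] $\int f\,d\lambda\le\int g\,d\lambda$ for all $\lambda\in\E(A)\cap\E_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Inner regularity gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If (1) fails, some nonzero $\lambda\in\E$ has compact support in $A\cap\{f>g\}$. For suitable rationals $a<b$ and $n$, it charges $\{g\le a,\ f\ge b,\ v\le n\}$. Its trace on this set violates (3).
\end{proof}

In particular, countably many relations between Borel functions, each valid n.e.\ on $A$, hold simultaneously n.e.\ on $A$. For $\lambda\in\E$, the potential $U^\lambda$ is finite n.e.\ and strictly positive $\lambda$-a.e., and its values n.e.\ determine $\lambda$. By domination, if $\lambda\in\E$, $\nu\in\M$, and $U^\lambda\le U^\nu$ n.e., then $U^\lambda\le U^\nu$ on $X$. If here $\nu\in\E$, then $\|\lambda\|^2\le I(\lambda,\nu)$, whence $\|\lambda\|\le\|\nu\|$. We use these facts without comment.

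\begin{lemma}\label{l-bdd}
If $u\ge0$ is Borel and finite n.e., then $\{\mu\in\E:U^\mu\le u\text{ n.e.}\}$ is vaguely bounded.
\end{lemma}

\begin{proof}
As $\kappa(x,x)>0$, each $x$ has an open neighborhood $W$ with $\kappa\ge a>0$ on $W\times W$. If $W$ is polar, then $\mu(W)=0$. Otherwise fix a nonzero $\lambda\in\E_u$ with compact support in $W$. Then $a\lambda(W)\mu(W)\le I(\mu,\lambda)\le\int u\,d\lambda$.
\end{proof}

\begin{lemma}\label{l-inc}
Let $(\mu_i)\subset\E$ be a norm-bounded net with increasing potentials. Then it converges strongly and vaguely to some $\mu\in\E$, and $U^{\mu_i}\uparrow U^\mu$ on $X$.
\end{lemma}

\begin{proof}
For $i\le j$ we have $\|\mu_i\|^2\le I(\mu_i,\mu_j)$, so $\|\mu_j-\mu_i\|^2\le\|\mu_j\|^2-\|\mu_i\|^2$. Hence the net is Cauchy and has a strong and vague limit $\mu$. Since $I(\mu_i,\lambda)\le I(\mu,\lambda)$ for all $\lambda\in\E$, we get $U^{\mu_i}\le U^\mu$ n.e., and so on $X$. By (M1), $U^\mu\le\sup_iU^{\mu_i}$.
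\end{proof}

\begin{lemma}[{\cite[Theorem~2.1]{F2}, applied to $1_K\varphi$}]\label{l-G}
For compact $K$ and positive $\varphi\in C_0(X)$, there is $\mu_{K,\varphi}\in\E(K)$ whose potential is $\ge\varphi$ n.e.\ on $K$ and equals $\varphi$ $\mu_{K,\varphi}$-a.e.
\end{lemma}

\begin{lemma}\label{l-mass}
Assume Ugaheri's principle. If $\sigma,\omega\in\M$, $\sigma$ is $c$-absolutely continuous, and $U^\sigma\le U^\omega$ n.e., then $\sigma(X)\le h\omega(X)$. Every bounded $\omega\in\M$ is in $\Mf$.
\end{lemma}

\begin{proof}
For compact $K$, let $\gamma:=\mu_{K,\varphi}$ with $\varphi=1$ on $K$. Then $U^\gamma\le h$ on $X$, and
\[\sigma(K)\le I(\gamma,\sigma)\le I(\gamma,\omega)\le h\omega(X).\]
If $\lambda\in\E$ is concentrated on $\{U^\omega=\infty\}$, domination gives $U^{n\lambda}\le U^\omega$ for all $n$. So $n\lambda(X)\le h\omega(X)$, and $\lambda=0$ when $\omega$ is bounded.
\end{proof}

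Let $v=\min(U^{\omega_1},U^{\omega_2})$ with $\omega_1,\omega_2\in\M$. Consider the pairs $j=(K,\varphi)$, where $K\subset A$ is compact, $\varphi\in C_0(X)$, and $0\le\varphi\le v$. They form a directed set under the componentwise order. We call $(\mu_j):=(\mu_{K,\varphi})\subset\E(A)$ the {\it Gauss net} of $(A,v)$.

\begin{lemma}\label{l-R}
The potentials $U^{\mu_j}$ increase. Their supremum is $\le v$ on $X$ and equals $v$ n.e.\ on $A$. If $\omega_1\in\E$, this supremum belongs to $\PP$.
\end{lemma}

\begin{proof}
Let $j=(K,\varphi)\le j'=(K',\varphi')$. Then, $\mu_j$-a.e., we have $U^{\mu_j}=\varphi\le v$ and $\varphi\le\varphi'\le U^{\mu_{j'}}$. Domination gives $U^{\mu_j}\le v$ and $U^{\mu_j}\le U^{\mu_{j'}}$ on $X$. For compact $K\subset A$ and $\lambda\in\E(K)$,
\[\int\sup_jU^{\mu_j}\,d\lambda\ge\sup_{\varphi\le v}\int\varphi\,d\lambda=\int v\,d\lambda.\]
So the supremum equals $v$ n.e.\ on each such $K$, that is, n.e.\ on $A$. If $\omega_1\in\E$, then $\|\mu_j\|\le\|\omega_1\|$, and Lemma~\ref{l-inc} applies.
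\end{proof}

Taking $A=X$ gives (\ref{min}).

\begin{lemma}\label{l-sym}
Let $\omega,\nu\in\M$, and let $(\mu_j)$ be the Gauss net of $(A,U^\omega)$. Then $R^A_\omega=\sup_jU^{\mu_j}$, and:
\begin{itemize}
\item[\rm(1)] $\int R^A_\omega\,d\nu=\int R^A_\nu\,d\omega$;
\item[\rm(2)] if $U^\omega\le U^\nu$ n.e.\ on $A$, then $R^A_\omega\le R^A_\nu\le U^\nu$ on $X$;
\item[\rm(3)] $R^A_\lambda=U^{\lambda^A}$ for $\lambda\in\E$;
\item[\rm(4)] $R^K_\omega\uparrow R^A_\omega$ on $X$ as $K\uparrow A$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (1)--(3) with $R^A_\omega$ standing for $\sup_jU^{\mu_j}$. Let $(\nu_k)$ be the Gauss net of $(A,U^\nu)$. By (M1) and Lemma~\ref{l-R},
\[\int R^A_\omega\,d\nu=\sup_j\int U^\nu\,d\mu_j=\sup_j\int R^A_\nu\,d\mu_j=\sup_{j,k}I(\mu_j,\nu_k).\]
The last expression is symmetric in $\omega$ and $\nu$, which proves (1). In particular, $R^A_\omega(x)=\sup_k\int U^\omega\,d\xi_k$, where $(\xi_k)\subset\E(A)$ is the Gauss net of $(A,U^{\eps_x})$. This gives (2). By Lemma~\ref{l-inc}, the Gauss net of $(A,U^\lambda)$ converges to a measure in $\mathcal E'(A)$ with potential $R^A_\lambda$. This potential equals $U^\lambda$ n.e.\ on $A$, so the limit is $\lambda^A$, and (3) follows.

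If $\mu$ is admissible in (\ref{R}), then $\mu^A=\mu$, so (3) and (2) give $U^\mu\le\sup_jU^{\mu_j}$. Each $\mu_j$ is itself admissible. Hence the two meanings of $R^A_\omega$ agree. Since each $\mu_j$ has compact support in $A$, (4) follows too.
\end{proof}

\subsection{Proof of Proposition~\ref{pr}}
By Lemma~\ref{l-sym}(1),(3),
\begin{equation}\label{dual}
\int R^A_\omega\,d\lambda=I(\omega,\lambda^A)\quad\text{for all $\lambda\in\E$}.
\end{equation}
So (1) and (2) are equivalent by Lemma~\ref{l-test}, and they imply $U^\nu=U^\omega$ n.e.\ on $A$. Whenever this last equality holds, we have $R^A_\nu=R^A_\omega$, and hence $I(\nu,\lambda^A)=I(\omega,\lambda^A)$ by (\ref{dual}). Thus (1) and (3) are equivalent. The minimum property follows from Lemma~\ref{l-sym}(2).\qed

\subsection{Proof of Theorem~\ref{th-fin}}
Let $(\mu_j)$ be the Gauss net of $(A,U^\omega)$, and write $c=c(A,\omega)$. Proposition~\ref{pr} gives $(\alpha)\Rightarrow(\beta)$. If $\nu\in\Gamma_{A,\omega}\cap\E$, then $I(\omega,\mu)\le I(\nu,\mu)$ for $\mu\in\E(A)$, so $c\le\|\nu\|$. Thus $(\beta)\Rightarrow(\gamma)$. If $c<\infty$, then $\|\mu_j\|^2\le I(\omega,\mu_j)\le c\|\mu_j\|$, so $\|\mu_j\|\le c$ and
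\[\int R^A_\omega\,d\omega=\sup_jI(\omega,\mu_j)\le c^2.\]
Thus $(\gamma)\Rightarrow(\delta)$. Under $(\delta)$, the net is bounded, because $\|\mu_j\|^2\le\int R^A_\omega\,d\omega$. By Lemma~\ref{l-inc} it converges strongly to some $\zeta\in\mathcal E'(A)$ with $U^\zeta=R^A_\omega$ on $X$. By Proposition~\ref{pr}, $\zeta$ is an inner balayage, and the only one in $\E$. This proves $(\alpha)$. Taking $\nu=\zeta$ above, we obtain
\[\|\zeta\|^2\le\int R^A_\omega\,d\omega\le c^2\le\|\zeta\|^2.\]

The measure $\zeta$ has property (i), and any measure with that property equals $\zeta^A=\zeta$. For compact $K\subset A$ we have $c(K,\omega)\le c$. So (ii) follows from Lemmas~\ref{l-sym}(4) and~\ref{l-inc}. Property (iii) follows from Lemma~\ref{l-sym}(2), and it determines the potential, hence the measure.

If $\nu\in\Gamma_{A,\omega}\cap\E$, then $I(\nu-\zeta,\mu)\ge0$ for $\mu\in\E(A)$, and by continuity for $\mu=\zeta$. So $\|\nu\|^2\ge\|\zeta\|^2+\|\nu-\zeta\|^2$, which proves (iv). If $\mu\in\mathcal E'(A)$, then $\mu^A=\mu$, and (\ref{sym}) gives $I(\omega,\mu)=I(\zeta,\mu)$. The Gauss functional therefore equals $\|\mu-\zeta\|^2-\|\zeta\|^2$, which proves (v).\qed

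\section{Proofs of Theorem~\ref{th-ex} and Corollary~\ref{cor}}

We must show that $R^A_\omega$ agrees n.e.\ with a potential. We first split off the potential of a $c$-absolutely continuous measure. We then represent the remainder by a part of $\omega$ itself.

\subsection{A decomposition theorem}
Let $\Sc$ be the class of Borel functions $u\ge0$, finite n.e., such that for every $t\in\PP$ the function $\min(u,t)$ agrees n.e.\ with an element of $\PP$. In this class we identify functions that agree n.e., and admit functions defined only n.e. Positive multiples of elements of $\Sc$ are in $\Sc$. By Lemma~\ref{l-R}, $U^\omega\in\Sc$ for every $\omega\in\Mf$.

\begin{lemma}\label{l-S}
{\rm(1)} If $u\in\Sc$, $\lambda,\mu\in\E$, and $U^\mu\le U^\lambda$ n.e., then $\int u\,d\mu\le\int u\,d\lambda$.

{\rm(2)} Let $u$ and $v\ge0$ be Borel and finite n.e. If a net $(u_i)\subset\Sc$ converges to $u$ in $L^1(\lambda)$ for every $\lambda\in\E_v$, then $u\in\Sc$.
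\end{lemma}

\begin{proof}
(1) Choose $\eta_n\in\E$ with $U^{\eta_n}=\min(u,nU^\mu)$ n.e. Then
\[\int\min(u,nU^\mu)\,d\mu=I(\eta_n,\mu)\le I(\eta_n,\lambda)\le\int u\,d\lambda.\]
Let $n\to\infty$, recalling that $U^\mu>0$ $\mu$-a.e.

(2) By Lemma~\ref{l-test}, $u\ge0$ n.e. Let $t=U^\tau\in\PP$, and choose $\eta_i\in\E$ with $U^{\eta_i}=\min(u_i,t)$ n.e. The $\eta_i$ lie in $\{\eta\in\E:\|\eta\|\le\|\tau\|\}$. This set is convex, bounded, and closed in the Hilbert completion of $\mathcal E$, so it contains a weak cluster point $\eta$ of the net. Then $I(\eta,\lambda)=\int\min(u,t)\,d\lambda$ for all $\lambda\in\E_v$. By Lemma~\ref{l-test}, $U^\eta=\min(u,t)$ n.e.
\end{proof}

The next lemma is a form of de la Vall\'ee Poussin's classical comparison of two measures on the set where their potentials touch.

\begin{lemma}\label{l-touch}
Let $\eta,\nu\in\E$ and $\tau\in\M$, with $\nu\le\tau$. If $U^\eta\le U^\tau$ n.e., with equality $\nu$-a.e., then $\nu\le\eta$.
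\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\eta-\nu$ onto the complete convex cone $\E$. Then $I(\pi+\nu-\eta,\lambda)\ge0$ for all $\lambda\in\E$, with equality for $\lambda=\pi$. Hence
\begin{equation}\label{proj}
U^{\pi+\nu}\ge U^\eta\quad\text{n.e., with equality $\pi$-a.e.}
\end{equation}
As $U^\nu$ is finite $\pi$-a.e., it follows that $U^\pi\le U^{\tau-\nu}$ $\pi$-a.e., and so on $X$. Therefore $U^{\pi+\nu}\le U^\tau=U^\eta$ $\nu$-a.e. Thus $U^{\pi+\nu}\le U^\eta$ holds $(\pi+\nu)$-a.e., and so on $X$. Together with (\ref{proj}), this gives $\pi+\nu=\eta$.
\end{proof}

\begin{theorem}\label{th-dec}
For each $u\in\Sc$ there are a $c$-absolutely continuous $\sigma\in\M$ and $u_1\in\Sc$ with $u=U^\sigma+u_1$ n.e.\ and with the following properties.
\begin{itemize}
\item[\rm(1)] If $v\in\Sc$ and $v\ge u$ n.e., then $v-u_1\in\Sc$. Consequently, for all $\lambda,\mu\in\E_v$ with $U^\mu\le U^\lambda$ n.e.,
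\begin{equation}\label{key}
0\le\int u_1\,d(\lambda-\mu)\le\int v\,d(\lambda-\mu).
\end{equation}
\item[\rm(2)] If $u=U^\tau$ n.e.\ with $\tau\in\M$ $c$-absolutely continuous, then $\tau=\sigma$. Thus a $c$-absolutely continuous measure in $\Mf$ is determined by the values of its potential n.e.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: construction of $\sigma$.} The cone $\PP$ is directed by the pointwise order. For $t\in\PP$, let $\mu_t\in\E$ have potential $\min(u,t)$ n.e., and put $B_t:=\{u\le t\}$. If $t\le t'\le t''$, then $U^{\mu_{t'}}\le U^{\mu_{t''}}$ n.e., and both equal $u$ n.e.\ on $B_t$. Lemma~\ref{l-touch}, with $\eta=\mu_{t'}$, $\tau=\mu_{t''}$, and $\nu=\mu_{t''}|_{B_t}$, gives
\[\mu_{t''}|_{B_t}\le\mu_{t'}|_{B_t}.\]
Let $\sigma_t\in\E$ be the infimum of the decreasing net $(\mu_{t'}|_{B_t})_{t'\ge t}$. As $B_t$ increases with $t$, so does $\sigma_t$. Also $U^{\sigma_t}\le u$ n.e. By Lemma~\ref{l-bdd} and (M2), $\sigma:=\sup_t\sigma_t$ is a $c$-absolutely continuous Radon measure, and $I(\sigma,\lambda)\le\int u\,d\lambda$ for all $\lambda\in\E$. So $U^\sigma\le u$ n.e. Put
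\[u_1:=u-U^\sigma,\qquad\nu_{t,t'}:=\mu_{t'}|_{X\setminus B_t}\quad(t'\ge t).\]

{\it Step 2: $u_1\in\Sc$.} Let $\lambda\in\E_u$. For $t'\ge nU^\lambda$ we have
\[\int|u-U^{\mu_{t'}}|\,d\lambda\le\int(u-nU^\lambda)^+\,d\lambda,\]
and the right side tends to $0$ as $n\to\infty$. By (M2), $\int U^\lambda\,d(\mu_{t'}|_{B_t}-\sigma_t)\to0$ along $t'$, and $\int U^\lambda\,d(\sigma-\sigma_t)\to0$ along $t$. The measures in these two integrals are positive. Hence, in $L^1(\lambda)$,
\begin{equation}\label{lim}
\lim_{t'}U^{\nu_{t,t'}}=u-U^{\sigma_t},\qquad\lim_t\,(u-U^{\sigma_t})=u_1.
\end{equation}
Two applications of Lemma~\ref{l-S}(2) give $u_1\in\Sc$.

{\it Step 3: proof of {\rm(1)}.} Fix $s\in\PP$ and $\delta>0$. Let $t'\ge t\ge s/\delta$, and write $\nu=\nu_{t,t'}$. Since $(1+\delta)v\in\Sc$, there is $\eta\in\E$ with
\[U^\eta=\min\bigl((1+\delta)v,\ s+U^\nu\bigr)\quad\text{n.e.}\]
The measure $\nu$ is concentrated on $\{u>t\}$, so $s\le\delta v$ $\nu$-a.e. Also $U^\nu\le u\le v$ n.e. Hence $U^\eta=s+U^\nu$ $\nu$-a.e. As $s+U^\nu$ is the potential of a measure majorizing $\nu$, Lemma~\ref{l-touch} gives $\eta-\nu\in\E$. Thus
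\[\min\bigl((1+\delta)v-U^{\nu_{t,t'}},\ s\bigr)=U^{\eta-\nu}\quad\text{n.e.},\]
and the left side is in $\Sc$. Pass to the limit along $t'$, then along $t$, and then let $\delta\to0$. By (\ref{lim}), each limit holds in $L^1(\lambda)$ for all $\lambda\in\E_v\subset\E_u$. Lemma~\ref{l-S}(2) gives $\min(v-u_1,s)\in\Sc$. Being at most $s$, this function agrees n.e.\ with an element of $\PP$. As $s$ was arbitrary, $v-u_1\in\Sc$. Now (\ref{key}) follows from Lemma~\ref{l-S}(1), applied to $u_1$ and to $v-u_1$.

{\it Step 4: proof of {\rm(2)}.} Let $C$ be a compact set on which $U^\tau$ is bounded, so that $\tau|_C\in\E$. By Lemma~\ref{l-G} there is $t\in\PP$ with $t\ge u$ n.e.\ on $C$. For $t'\ge t$ we have $U^{\mu_{t'}}\le U^\tau$ n.e., with equality n.e.\ on $C$. Lemma~\ref{l-touch} gives $\tau|_C\le\mu_{t'}$. Since $C\setminus B_t$ is polar, $\tau|_C\le\sigma_t\le\sigma$. As $U^\tau$ is finite $\tau$-a.e., inner regularity yields $\tau\le\sigma$. But $U^\sigma\le U^\tau<\infty$ n.e. So the $c$-absolutely continuous measure $\sigma-\tau$ has potential $0$ n.e. Its energy is then $0$, and $\sigma=\tau$.
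\end{proof}

\subsection{Proof of Theorem~\ref{th-ex}}
Put $v:=U^\omega$ and $u:=R^A_\omega\le v$. By (M1), the potentials of the Gauss net converge to $u$ in $L^1(\lambda)$ for $\lambda\in\E_v$, so $u\in\Sc$. Write $u=U^\sigma+u_1$ as in Theorem~\ref{th-dec}.

On the vector space $V:=\E_v-\E_v$ consider the functional $L(\theta):=\int u_1\,d\theta$ and the linear map
\[T:V\to L^1(\omega),\qquad T(\lambda-\mu):=U^\lambda-U^\mu.\]
Let $\lambda,\mu\in\E_v$ and $\rho:=\lambda\curlywedge\mu$. Then $\rho\in\E_v$. Applying (\ref{key}) to the pairs $(\mu,\rho)$ and $(\lambda,\rho)$, we get
\[L(\lambda-\mu)\le L(\lambda-\rho)\le\int v\,d(\lambda-\rho)=\int(U^\lambda-U^\rho)\,d\omega=\int(U^\lambda-U^\mu)^+\,d\omega.\]
The last equality holds because $\omega$ is nonbranching.

Thus $L(\theta)\le\int(T\theta)^+\,d\omega$ on $V$. In particular, $L$ vanishes on the kernel of $T$. By the Hahn--Banach theorem there is a linear functional $\Lambda$ on $L^1(\omega)$ with $\Lambda\circ T=L$ and $\Lambda(f)\le\int f^+\,d\omega$ for all $f$. Applied to $\pm f$, this gives $0\le\Lambda(f)\le\int f\,d\omega$ for $f\ge0$. So the restriction of $\Lambda$ to $C_0(X)$ is a Radon measure $\omega'$ with $0\le\omega'\le\omega$. Since $C_0(X)$ is dense in $L^1(\omega)$, we have $\Lambda(f)=\int f\,d\omega'$ for all $f\in L^1(\omega)$. Therefore
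\[\int u_1\,d\lambda=\int U^\lambda\,d\omega'=\int U^{\omega'}\,d\lambda\quad\text{for all $\lambda\in\E_v$}.\]
By Lemma~\ref{l-test}, $u_1=U^{\omega'}$ n.e. Hence $U^{\omega'+\sigma}=R^A_\omega$ n.e., and $\omega'+\sigma$ is an inner balayage by Proposition~\ref{pr}.

We have $U^\sigma\le U^{\omega-\omega'}$ n.e. Under Ugaheri's principle, Lemma~\ref{l-mass} gives $\sigma(X)\le h(\omega-\omega')(X)$, and the mass bound follows. Finally, if $\omega$ is $c$-absolutely continuous, it is nonbranching by (\ref{min}), and $\omega'+\sigma$ is $c$-absolutely continuous. Uniqueness in that class follows from Theorem~\ref{th-dec}(2).\qed

\subsection{Proof of Corollary~\ref{cor}}
Suppose first that $\omega$ is bounded. By Lemma~\ref{l-mass}, the Gauss net of $(A,U^\omega)$ satisfies $\mu_j(X)\le H$. Hence $\int R^A_\omega\,d\omega=\sup_jI(\omega,\mu_j)\le MH$. So Theorem~\ref{th-fin} applies, and $\omega^A$ is the strong limit of the $\mu_j$.

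For general $\omega$, apply this to $\omega|_C$, where $C\subset X$ is compact. By the linearity of (\ref{sym}) and the uniqueness in $\E$, the measures $(\omega|_C)^A$ increase with $C$. Their potentials are at most $R^A_\omega$, and $R^A_\omega\le hM$ by Ugaheri's principle. By Lemma~\ref{l-bdd} and (M2), their supremum is a $c$-absolutely continuous Radon measure satisfying (\ref{sym}). Uniqueness follows from Theorem~\ref{th-dec}(2).\qed

\section{Proof of Theorem~\ref{th-main}}

\subsection{(II) implies (I)}
Under the lower envelope principle every measure is nonbranching, so Theorem~\ref{th-ex} gives existence. The potential of any inner balayage equals $R^A_\omega\le U^\omega$ n.e. Hence the uniqueness principle gives uniqueness.

\subsection{(I) implies (II)}
The inner balayages of $\omega$ to $X$ are the measures whose potentials equal $U^\omega$ n.e. So (I) implies the uniqueness principle.

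Fix $x\in X$ and put $k:=U^{\eps_x}$. We must show that
\begin{equation}\label{goal}
U^{\lambda\curlywedge\mu}(x)\ge\min\bigl(U^\lambda(x),U^\mu(x)\bigr)\quad\text{for $\lambda,\mu\in\E$}.
\end{equation}
Since $k$ is finite n.e., $U^\lambda(x)$ is the supremum of $U^{\lambda|_C}(x)$ over the compact sets $C$ on which $k$ is bounded, and likewise for $\mu$. Passing to traces does not increase the left side of (\ref{goal}). We may therefore assume $\lambda,\mu\in\E_k$.

Write $p=U^\lambda$ and $q=U^\mu$. For $0<c<1$ put
\[A_c:=\{p\le cq\},\quad A_c':=\{p>cq\},\quad\nu_c:=\eps_x^{A_c},\quad\nu_c':=\eps_x^{A_c'},\quad\rho_c:=\lambda\curlywedge(c\mu).\]
The potential of $\rho_c$ equals $p$ n.e.\ on $A_c$, and $cq$ n.e.\ on $A_c'$. Hence $\rho_c^{A_c}=\lambda^{A_c}$ and $\rho_c^{A_c'}=(c\mu)^{A_c'}$, and (\ref{sym}) gives
\begin{equation}\label{star}
I(\nu_c,\rho_c)=I(\nu_c,\lambda)<\infty,\qquad I(\nu_c',\rho_c)=I(\nu_c',c\mu)<\infty.
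\end{equation}
We shall show that, for all but countably many $c$, one of $\nu_c,\nu'_c$ has an atom at $x$.

{\it Step 1: the function $w_c:=U^{\nu_c}+U^{\nu_c'}-k$ is in $\Sc$.} Let $(\xi_j)$ be the Gauss net of $(X,k)$. For Borel $Q\subset X$ and $\tau\in\E$, (\ref{dual}) and (M1) give
\[I(\xi_j^Q,\tau)=I(\xi_j,\tau^Q)\uparrow I(\eps_x,\tau^Q)=I(\eps_x^Q,\tau).\]
So $U^{\xi_j^Q}\le U^{\eps_x^Q}$ n.e., and $U^{\xi_j^Q}\to U^{\eps_x^Q}$ in $L^1(\tau)$ for $\tau\in\E_k$. By additivity, $\xi_j^Q\ge(\xi_j|_Q)^Q=\xi_j|_Q$. Hence the measures $\xi_j^{A_c}+\xi_j^{A_c'}-\xi_j$ are in $\E$. Their potentials tend to $w_c$ in $L^1(\tau)$ for all $\tau\in\E_k$, and Lemma~\ref{l-S}(2) applies.

Write $w_c=U^{\sigma_c}+g_c$ n.e., where $g_c$ is the remainder given by Theorem~\ref{th-dec}.

{\it Step 2: $\int g_c\,d\lambda=0$ for all but countably many $c$.} Identify each $\theta\in V:=\E_k-\E_k$ with the class of $U^\theta$ modulo equality n.e. By (\ref{min}), $V$ is then a vector lattice of such classes. Define linear functionals on $V$ by
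\[L_c(\theta):=\int g_c\,d\theta,\qquad\ell(\theta):=\int k\,d\theta.\]
Both $U^{\nu_c}$ and $U^{\nu_c'}$ are at most $k$ n.e. So each of $k$, $U^{\nu_c}$, $U^{\nu_c'}$ majorizes $w_c$ n.e., and may serve as $v$ in (\ref{key}). The first choice gives $0\le L_c\le\ell$ on the positive cone of the lattice $V$. The other two, together with (\ref{star}), give $L_c(\lambda-\rho_c)=L_c(c\mu-\rho_c)=0$. Adding these, we get
\begin{equation}\label{level}
L_c(|p-cq|)=0.
\end{equation}

Take distinct $c_1,\dots,c_n\in(0,1)$, and $\delta>0$ such that the intervals $(c_i-\delta,c_i+\delta)$ are disjoint. Put
\[f_i:=\bigl(q-\delta^{-1}|p-c_iq|\bigr)^+\in V.\]
At nearly every point at most one $f_i$ is nonzero, so $\sum_if_i\le q$ n.e. By (\ref{level}) and positivity, $L_{c_i}(q)\le L_{c_i}(f_i)\le\ell(f_i)$. Therefore
\[\sum_iL_{c_i}(q)\le\ell(q)=q(x)<\infty.\]
It follows that $L_c(q)=0$ outside a countable set of values of $c$. Then also $L_c(p)=0$, by (\ref{level}). Fix such a $c$.

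{\it Step 3: $g_c=0$ n.e.} Let $\tau\in\E$ be concentrated on $\{p>0\}$, and let $\tau_n$ be its trace on $\{U^\tau\le np\}$. Then $\tau_n\uparrow\tau$, and domination gives $U^{\tau_n}\le np$ on $X$. This has two consequences. First, $\int g_c\,d\tau_n\le n\int g_c\,d\lambda=0$ by Lemma~\ref{l-S}(1), so $g_c=0$ n.e.\ on $\{p>0\}$. Second, $U^\tau=0$ on $\{p=0\}$. Since $A_c'\subset\{p>0\}$, the function $R^{A_c'}_{\eps_x}$ vanishes on $\{p=0\}$. So $g_c\le w_c\le U^{\nu_c'}=0$ n.e.\ on that set as well.

{\it Step 4.} We now have $U^{\nu_c+\nu_c'}=U^{\eps_x+\sigma_c}$ n.e. By the uniqueness principle,
\[\nu_c+\nu_c'=\eps_x+\sigma_c,\]
so $\nu_c$ or $\nu_c'$ has an atom at $x$. By (\ref{min}) and (\ref{star}), $U^{\rho_c}=p$ $\nu_c$-a.e.\ and $U^{\rho_c}=cq$ $\nu_c'$-a.e. Also $U^{\rho_c}\le U^{\lambda\curlywedge\mu}$ n.e., hence on $X$. Thus
\[U^{\lambda\curlywedge\mu}(x)\ge U^{\rho_c}(x)\ge\min\bigl(p(x),cq(x)\bigr).\]
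Letting $c\uparrow1$ outside the countable exceptional set proves (\ref{goal}).

\subsection{Equivalence of (II) and (III)}
Nondegeneracy is the uniqueness principle for multiples of point masses, so (II) implies (III). Let $X$ be second-countable and assume (III). Take $\nu,\nu'\in\Mf$ with $v:=U^\nu=U^{\nu'}$ n.e. We must show that $\nu=\nu'$.

{\it Step 1: a reference measure.} The space $\M\times\mathbb R$ is separable and metrizable, hence so is its subspace $\{(\mu,\|\mu\|):\mu\in\E\}$. If $\mu_n\to\mu$ vaguely and $\|\mu_n\|\to\|\mu\|$, then $\liminf I(\mu_n,\mu)\ge\|\mu\|^2$ by (M1), so $\|\mu_n-\mu\|\to0$. Therefore $\E$ contains a strongly dense sequence $(\lambda_n)$.

Let compact sets $C_l$ increase to $X$, and let $\lambda_{n,l}$ be the trace of $\lambda_n$ on $C_l\cap\{v\le l\}$. For sufficiently small $a_{n,l}>0$, the measure $m:=\sum a_{n,l}\lambda_{n,l}$ is bounded and lies in $\E_v$. Every $\lambda_n$ is absolutely continuous with respect to $m$. We claim that
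\begin{equation}\label{ref}
u,u'\in\Sc,\quad u=u'\ \text{ $m$-a.e.}\quad\Longrightarrow\quad u=u'\ \text{ n.e.}
\end{equation}
Indeed, for $t\in\PP$, the measures in $\E$ representing $\min(u,t)$ and $\min(u',t)$ have the same inner product with each $\lambda_n$, so they coincide. Given $\lambda\in\E$, take $t=lU^\lambda$ and let $l\to\infty$. This gives $u=u'$ $\lambda$-a.e., and (\ref{ref}) follows.

{\it Step 2: an embedding into a cube.} Put $q:=U^m$. By (\ref{ref}) and nondegeneracy, $q>0$ on $X$. Since $\int q\,d\nu=\int q\,d\nu'=\int v\,dm<\infty$, both $\nu$ and $\nu'$ are concentrated on the Borel set $Y:=\{q<\infty\}$. Let $(D_i)$ be a countable base of $X$ that contains $X$ and is closed under finite intersections. Define a Borel map
\[F:Y\to[0,1]^{\mathbb N},\qquad F(x):=\bigl(U^{m|_{D_i}}(x)/q(x)\bigr)_{i\in\mathbb N}.\]
Suppose $F(x)=F(y)$. The probability measures with $m$-densities $\kappa(\cdot,x)/q(x)$ and $\kappa(\cdot,y)/q(y)$ then agree on all the $D_i$, so they are equal. By (\ref{ref}) the densities agree n.e., and nondegeneracy gives $x=y$. Thus $F$ is injective.

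{\it Step 3.} Let $\mathcal K$ be the set of continuous functions $\psi$ on the cube such that $q\cdot(\psi\circ F)$ is the restriction to $Y$ of an element of $\PP$. It is a convex cone containing $1$ and the coordinate functions. By the lower envelope principle, it is stable under minima. Hence $\mathcal K-\mathcal K$ is a vector lattice, and it is uniformly dense in the continuous functions by the Stone--Weierstrass theorem.

We have $\int t\,d\nu=\int t\,d\nu'$ for all $t\in\PP$. So the images under $F$ of the bounded measures $q\nu$ and $q\nu'$ agree on $\mathcal K$, and are equal. By the Lusin--Souslin theorem \cite[Corollary~15.2]{Ke}, an injective Borel map between standard Borel spaces sends Borel sets to Borel sets. Hence $q\nu=q\nu'$, and $\nu=\nu'$.\qed

\section{Proof of Theorem~\ref{th-dense}}

By density, a signed Radon measure vanishing on $\mathcal D$ is zero. Hence, by (M1), a vaguely bounded net converges vaguely to $\nu$ as soon as it converges to $\nu$ on $\mathcal D$.

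{\it Step 1: $\eps_x\in\Mf$.} Put $k:=U^{\eps_x}$, and let $\lambda\in\E$ be concentrated on $\{k=\infty\}$. By domination, $nU^\lambda\le k$ for all $n$. If $\tau\in\E$ and $U^\tau(x)<\infty$, then $nI(\lambda,\tau)\le U^\tau(x)$, so $I(\lambda,\tau)=0$. Thus $\lambda$ vanishes on $\mathcal D$, and $\lambda=0$.

{\it Step 2: the lower envelope principle.} Let $(\xi_j)$ be the Gauss net of $(X,k)$. It is vaguely bounded by Lemma~\ref{l-bdd}, and $\int t\,d\xi_j\to t(x)$ for all $t\in\PP$ by Lemma~\ref{l-R} and (M1). So $\xi_j\to\eps_x$ vaguely. Since $U^{\xi_j}\le k$, we also have $\int U^\nu\,d\xi_j\le U^\nu(x)$ for every $\nu\in\M$.

Let $u\ge0$ be l.s.c., and let $w$ be the supremum of an increasing net of potentials of positive measures. If $u\le w$ n.e., then (M1) gives
\begin{equation}\label{every}
u(x)\le\liminf_j\int u\,d\xi_j\le\liminf_j\int w\,d\xi_j\le w(x).
\end{equation}
Here $x$ is arbitrary. Taking $u=\min(U^\lambda,U^\mu)$ and $w=U^{\lambda\curlywedge\mu}$ proves the lower envelope principle.

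{\it Step 3: a convergence criterion.} Let $\nu\in\Mf$, and let $(\nu_i)\subset\M$ be a net with
\begin{equation}\label{crit}
\int t\,d\nu_i\le\int t\,d\nu\quad\text{and}\quad\int t\,d\nu_i\to\int t\,d\nu\quad\text{for all $t\in\PP$}.
\end{equation}
We claim that $\nu_i\to\nu$ vaguely.

For each $x$, some $\varphi\in\mathcal D$ is nonzero at $x$, so $U^\lambda(x)>0$ for some $\lambda\in\E$. Replacing $\lambda$ by its trace on a suitable compact set where $U^\nu$ is bounded, we may assume $U^\lambda$ is $\nu$-integrable. By lower semicontinuity, each compact set therefore admits a $\nu$-integrable $s\in\PP$ with $s\ge1$ on it. In particular, $(\nu_i)$ is vaguely bounded.

Let $\varphi=p-q\in\mathcal D$, and choose a $\nu$-integrable $s\in\PP$ with $s\ge|\varphi|$. The set $\{s<\infty\}$ carries $\nu$ and all the $\nu_i$. On this set put
\[\psi_n:=\min(s+p,ns)-\min(q,ns).\]
Then $0\le\psi_n\le s+\varphi$, and $\psi_n\to s+\varphi$ pointwise. By Step~2, both minima are $\nu$-integrable elements of $\PP$. Hence
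\[\liminf_i\int(s+\varphi)\,d\nu_i\ge\lim_i\int\psi_n\,d\nu_i=\int\psi_n\,d\nu.\]
Letting $n\to\infty$ and using (\ref{crit}) for $s$, we get $\liminf_i\nu_i(\varphi)\ge\nu(\varphi)$. The same holds for $-\varphi$, which proves the claim.

{\it Step 4.} Applied to a constant net, Step~3 gives the uniqueness principle. So (I) holds by Theorem~\ref{th-main}. The functions $U^{\omega^A}$ and $R^A_\omega$ agree n.e., and each may serve as $u$ or as $w$ in (\ref{every}). They therefore agree on $X$. The minimum property and the convergence of potentials now follow from Lemma~\ref{l-sym}(2),(4). By (M1), the net $(\omega^K)$ satisfies (\ref{crit}) with $\nu=\omega^A$, so it converges vaguely to $\omega^A$.\qed

\section{Examples}

The examples are built from the kernel $\min(m,n)$ on $\mathbb N=\{1,2,\dots\}$. For a positive measure $\mu$ on $\mathbb N$, put $T_n(\mu):=\mu(\{n,n+1,\dots\})$. Then
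\begin{equation}\label{tails}
U^\mu(n)=\sum_{l\le n}T_l(\mu),\quad I(\mu,\nu)=\sum_lT_l(\mu)T_l(\nu),\quad\lim_{n\to\infty}U^\mu(n)=\sum_nn\mu(\{n\}).
\end{equation}
So $\mu\mapsto(T_n(\mu))$ maps $\E$ isometrically onto the closed cone of nonincreasing sequences in $\ell^2$. Strong convergence implies convergence of each point mass and of the total mass, hence convergence in total variation. Thus the kernel is perfect.

For $\mu\in\E$, set $U^\mu(0):=0$. Then $U^\mu$ is affine between consecutive points of $\{0\}\cup{\rm Supp}(\mu)$, and constant beyond the last one, if there is a last one. Let $g\ge0$ be concave and nondecreasing on $\{0\}\cup\mathbb N$. It follows that
\begin{equation}\label{conc}
U^\mu\le g\ \text{ on }{\rm Supp}(\mu)\quad\Longrightarrow\quad U^\mu\le g\ \text{ on }\mathbb N.
\end{equation}
We may take for $g$ a constant, or a finite potential plus a nonnegative multiple of $n$. A potential that is not finite is identically infinite on $\mathbb N$.

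\begin{example}[Failure of existence]\label{ex1}
Let $X:=(\mathbb Z\setminus\{0\})\cup\{a\}$ be discrete. Put $\kappa(m,n):=\min(|m|,|n|)$ if $mn>0$, and $\kappa(m,n):=0$ if $mn<0$. Put also
\[\kappa(n,a)=\kappa(a,n):=|n|/2,\qquad\kappa(a,a):=\infty.\]
Measures of finite energy do not charge $a$, so $\kappa$ is perfect, and $\{a\}$ is the only nonempty polar set. If $\nu(\{a\})>0$, then $U^\nu(a)=\infty$. Otherwise, by (\ref{tails}), $U^\nu(a)$ is the mean of the limits of $U^\nu$ at $\pm\infty$. Together with (\ref{conc}) on each half-line, this gives the domination and Frostman principles.

Take $\omega:=\eps_a$ and the closed set $A:=\mathbb N$. Then $R^A_\omega(n)=n/2$ for $n>0$, and $R^A_\omega(n)=0$ for $n<0$. An inner balayage $\nu$ would have $U^\nu(-1)=0$, and so would be concentrated on $\mathbb N$. By (\ref{tails}) it would satisfy $T_n(\nu)=1/2$ for all $n$, which is impossible. Thus $\omega$ has no inner balayage to $A$, although (a), (b), and the continuity in (c) all hold.
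\end{example}

\begin{example}[Failure of vague convergence]\label{ex2}
Let $X:=\mathbb N\cup\{a\}$ be the one-point compactification of $\mathbb N$. Extend $\min(m,n)$ symmetrically by $\kappa(n,a):=n/2$ and $\kappa(a,a):=\infty$. This kernel is l.s.c., and $U^\nu(a)=\frac12\lim_nU^\nu(n)$ whenever $\nu(\{a\})=0$. As before, it is perfect and satisfies the domination and Frostman principles. Equality in (\ref{min}) holds on $\mathbb N$, and by the limit formula also at $a$. The kernel is clearly nondegenerate, so (I) holds by Theorem~\ref{th-main}.

As $\{a\}$ is polar, $\eps_a^{\mathbb N}=\eps_a$. But for finite nonempty $K\subset\mathbb N$ we have $\eps_a^K=\frac12\eps_{\max K}$, which tends vaguely to $\frac12\eps_a$ as $K\uparrow\mathbb N$. So the swept measure of Theorem~\ref{th-main} cannot in general be obtained as the limit of the $\omega^K$.
\end{example}

\begin{example}[Failure of uniqueness]
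Let $X:=\mathbb N\cup\{a,b\}$ be discrete. Extend $\min(m,n)$ symmetrically by $\kappa(n,a)=\kappa(n,b):=n$, and by $\kappa:=\infty$ on $\{a,b\}^2$. The same arguments show that $\kappa$ is perfect and satisfies the domination, Frostman, and lower envelope principles. Both $\eps_a$ and $\eps_b$ are inner balayages of $\eps_a$ to $\mathbb N$.
\end{example}

\end{document}
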